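# Syzygy bundles and automorphism groups of K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two polarizations of genus $r+1$ on a K3 surface that are congruent up to sign modulo $r$ give rise to an automorphism, which we describe by means of syzygy bundles. We prove that these automorphisms generate, up to finite index, the automorphism group of every complex projective K3 surface of Picard number $\rho\ge 3$, and that $4\rho+8$ factors suffice. If the surface has a Jacobian fibration, then every symplectic automorphism is a product of at most $4\rho+14$ of them.

## 1. Introduction

All varieties are defined over $\mathbb C$.

For a projective K3 surface $X$, let $S_X$ be the Néron–Severi lattice, $\rho$ its rank, and $\mathcal P_X$ the positive cone containing the ample classes. The group $\mathrm{Aut}(X)$ is finitely generated [22], and it is an old problem to find generators that have a geometric meaning; see [9]. The problem has been solved for particular surfaces, often by Borcherds' method [1, 11]. For the double plane branched along a very general six-cuspidal sextic of torus type, Shimada [21] showed that covering involutions of double planes and Mordell–Weil translations generate the group.

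These two constructions are not enough in general. If $S_X$ is an anisotropic even lattice of rank $3$ with its form multiplied by $2$, then $\mathrm{Aut}(X)$ is infinite, but $X$ has neither an elliptic fibration nor a polarization of degree $2$. There are also K3 surfaces whose automorphism group is free [6]. In this paper we give a single construction that works for all K3 surfaces with $\rho\geq 3$.

We write $Q(x):=\langle x,x\rangle/2$. For $Q(a)\neq0$, let $s_a(x):=x-\langle x,a\rangle a/Q(a)$ be the rational reflection in $a$.

**Definition 1.1.** Let $h,h'\in S_X\cap\mathcal P_X$ be linearly independent primitive vectors, and let $\Pi$ be the primitive closure of $\mathbb Zh+\mathbb Zh'$. The pair $(h,h')$ is *admissible* if

1. $Q(h)=Q(h')=:r$ and $h'\equiv\pm h \bmod rS_X$, and
2. $\Pi$ contains no non-zero vector $x$ with $-r^2\le Q(x)\le0$.

For such a pair, $s_hs_{h'}$ is integral and acts trivially on the discriminant group. By the Torelli theorem, a unique symplectic automorphism $\sigma(h,h')$ of $X$ acts on $S_X$ as $s_hs_{h'}$ modulo the Weyl group. We call it a *syzygy automorphism*.

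The name is explained in Section 3. The automorphism $\sigma(h,h')$ is the specialization of an automorphism of a K3 surface $Y$ with $S_Y=\Pi$, and on $Y$ it has the following description. If $r=1$, it is the product of two covering involutions. If $r\ge2$, then $h$ and $h'$ embed $Y$ in $\mathbb P^{r+1}$. The linear forms vanishing at a point $x$ have a bundle of syzygies $M_{h,x}$ of rank $r$, and $\sigma(h,h')$ sends $y$ to the unique point $x$ such that $M_{h,x}$ is a twist of $M_{h',y}$ or of its dual, according to the sign in (1).

Our main results are the following.

**Theorem 1.2.** *Let $X$ be a projective K3 surface with $\rho\ge3$. Then $\mathrm{Aut}(X)$ has a subgroup of finite index in which every element is a product of at most $4\rho+8$ syzygy automorphisms.*

**Theorem 1.3.** *If $X$ has a Jacobian fibration, for instance if $\rho\ge13$, then every symplectic automorphism of $X$ is a product of at most $4\rho+14$ syzygy automorphisms.*

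Thus, up to finite index, the automorphisms of all K3 surfaces are built from those of Picard number two, with at most $88$ factors. The passage to a subgroup in Theorem 1.2 cannot be avoided even for symplectic automorphisms, and a bound linear in $\rho$ is the best one can expect (Section 5.3). We give no bound on the degrees of the polarizations that occur.

The isomorphism between a K3 surface and the moduli space of sheaves with Mukai vector $(r,h,1)$ is due to Tyurin [23], and was studied by Madonna and Nikulin [13]. Nikulin [15] showed that it acts on cohomology as $s_h$. From the Cartan–Dieudonné theorem over $\mathbb Q$, he obtained factorizations into Tyurin correspondences. These factors are in general not automorphisms, because they are not integral.

Integral factorization theorems are known in real Witt index at least two, by Kneser [10]. For the Mukai lattice they were proved by Li, Yu and Zhang [12], and there the factors are derived (anti-)autoequivalences; see also [4]. These results rest on the congruence subgroup property, which fails for hyperbolic lattices. Our Theorem 4.1 is an integral Cartan–Dieudonné theorem for hyperbolic lattices, in which the reflections are rational but occur in integral pairs.

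The proof of Theorem 1.2 has three parts.

(a) Strong approximation on quadrics lets us fix one vector at a time, until a lattice of rank $3$ is left. A related induction appears in [5].

(b) In rank $3$, we write an element as a product of powers of itself with coprime exponents. This device comes from the theory of bounded generation; see [3].

(c) We split the resulting factors so that condition (2) holds.

Section 2 collects what we need about lattices and spin groups. Section 3 contains the geometry of syzygy automorphisms. Parts (a)–(c) are carried out in Section 4, and the main theorems are deduced in Section 5.

## 2. Notation and preliminaries

Let $L$ be an even lattice of signature $(1,n-1)$ with $n\ge3$, and let $\mathcal P$ be a positive cone. We put $V:=L\otimes\mathbb Q$ and $L_p:=L\otimes\mathbb Z_p$. Isometries act from the left. Let $\widetilde{\mathrm O}(L)$ be the group of isometries acting trivially on $L^\vee/L$, and $\widetilde{\mathrm O}(L,\mathcal P)$ the stabilizer of $\mathcal P$ in it. The Weyl group $W(L)$ is generated by the $s_a$ with $a\in L$ and $Q(a)=-1$.

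### 2.1. The spin group

Let $C(V)$ be the Clifford algebra, with $x^2=Q(x)$ and reversal $g\mapsto g^*$. Let $C(L)$ be the subring generated by $L$. An element $g\in\mathrm{Spin}(V)$ acts on $V$ by $g(x):=gxg^{-1}$. We put
$$\mathrm{Spin}(L):=\mathrm{Spin}(V)\cap C(L),\qquad \Gamma_L(m)=\Gamma(m):=\{g\in \mathrm{Spin}(L)\mid g\equiv1 \bmod mC(L)\}.$$
For $x,y,b\in V$, we have
$$xyb-bxy=\langle y,b\rangle x-\langle x,b\rangle y. \tag{2.1}$$
If $g\in\mathrm{Spin}(L)$ and $b\in L^\vee$, it follows that $g(b)-b=(gb-bg)g^*$ lies in $C(L)\cap V=L$. Hence $\mathrm{Spin}(L)$ maps to $\widetilde{\mathrm O}(L,\mathcal P)$.

The group $\Gamma(m)$ acts trivially on $L/mL$. Its image has finite index in $\mathrm O(L)$, and acts with finite covolume on the hyperbolic space $\mathcal P/\mathbb R_{>0}$ [18, Chapter 4].

If $L_1\subset L$ is primitive, then $C(L_1)$ is a direct summand of $C(L)$. In particular, if $Q(a)\ne0$ and $L_1=a^\perp\cap L$, then the stabilizer of $a$ in $\Gamma_L(m)$ is $\Gamma_{L_1}(m)$.

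**Definition 2.1.** An element of $\mathrm{Spin}(V)$ is *elementary* if it equals $a^{-1}a'$ for some $a,a'\in L$ with
$$Q(a)=Q(a')\ne0,\qquad a'\equiv a\bmod Q(a)L.$$
It is *positive* if $a$ can be chosen with $Q(a)>0$.

Such an element acts as $s_as_{a'}$, and its inverse is elementary. Writing $a'=a+Q(a)y$, we get $a^{-1}a'=1+ay\in\mathrm{Spin}(L)$ and $\langle a,y\rangle+Q(a)Q(y)=0$.

Conversely, let $x,y\in L$ satisfy $\langle x,y\rangle+Q(x)Q(y)=0$. Then
$$1+xy=x^{-1}(x+Q(x)y)\ \text{ if }Q(x)\ne0,\qquad 1+xy=(y+Q(y)x)^{-1}y\ \text{ if }Q(y)\ne0, \tag{2.2}$$
and each formula presents $1+xy$ as an elementary element.

By moving an integer factor from $a$ to $y$, we may assume in Definition 2.1 that $a$ is primitive. Then $a'$ is primitive as well. We also note that, for $c\in L$ with $Q(c)\neq 0$,
$$c'\in\Gamma(m|Q(c)|)\,c\quad\Longrightarrow\quad c^{-1}c'\text{ is elementary and lies in }\Gamma(m). \tag{2.3}$$

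### 2.2. Two approximation lemmas

**Lemma 2.2.**

1. *Let $c\in L$ with $Q(c)<0$, and let $\Omega\subset V\otimes\mathbb R$ be an open set containing a non-zero isotropic vector. For every $m$, there are $c_j\in\Gamma(m)c$ and real numbers $\lambda_j\to+\infty$ such that $c_j/\lambda_j$ converges to a point of $\Omega$.*
2. *Let $y,z\in V$ have negative norm, and suppose that $y$ is not a negative multiple of $z$. Then there is a real isotropic vector $\xi$ with $\langle y,\xi\rangle>0$ and $\langle z,\xi\rangle>0$.*

*Proof.* (1) Let $\delta\in\Gamma(m)$ be loxodromic, with isotropic eigenvectors $\xi_\pm\in\overline{\mathcal P}$ for the eigenvalues $\lambda^{\pm1}$, where $\lambda>1$. Then
$$\lambda^{-j}\delta^j(c)\longrightarrow\frac{\langle c,\xi_-\rangle}{\langle\xi_+,\xi_-\rangle}\,\xi_+.$$
Since $\Gamma(m)$ has finite covolume, the pairs of fixed points of its loxodromic elements are dense among all pairs of boundary points. Since $Q(c)<0$, the function $\langle c,\cdot\rangle$ takes both signs on the boundary. So we can prescribe the ray of $\xi_+$ approximately and also the sign of the coefficient.

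(2) We may assume that $y$ and $z$ are independent. The real isotropic vectors of $y^\perp$ span $y^\perp$, so one of them pairs positively with $z$. We then move it slightly on the isotropic cone. ∎

The next lemma is a standard consequence of strong approximation. We include the argument because the sign of $c$ matters in dimension three.

**Lemma 2.3.** *Let $T$ be a non-degenerate indefinite quadratic space over $\mathbb Q$, and let $c\in\mathbb Q^\times$. Suppose that $\dim T\ge4$, or that $T$ has signature $(1,2)$ and $c>0$. Then the rational points of the quadric $Q=c$ in $T$ are dense in its points over the finite adeles $\mathbb A_f$.*

*Proof.* Let $u$ be an $\mathbb A_f$-point. There is a rational point $u_0$ by the Hasse–Minkowski theorem, and $u=\phi(u_0)$ with $\phi\in\mathrm{SO}(T)(\mathbb A_f)$ by Witt's theorem. Put $T_0:=u_0^\perp$, and let $\theta$ denote the spinor norm. We claim that
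$$\mathbb A_f^\times=\theta(\mathrm{SO}(T)(\mathbb Q))\cdot\theta(\mathrm{SO}(T_0)(\mathbb A_f)).$$

The first factor is $\mathbb Q^\times$ [16, 101:8]. If $\dim T_0\ge3$, the second factor is $\mathbb A_f^\times$ [16, 91:6, 92:5]. In the remaining case $T_0$ is a definite plane, and the second factor is the group of norms of finite ideles of an imaginary quadratic field $K$. The subgroup $\mathbb Q^\times N(\mathbb A_K^\times)$ has index two in $\mathbb A^\times$, and it does not contain the idele which is $-1$ at infinity and $1$ elsewhere. Hence it projects onto $\mathbb A_f^\times$. This proves the claim.

Therefore $u=\phi_0\phi_1(u_0)$, where $\phi_0$ is rational and $\phi_1$ lifts to $\mathrm{Spin}(T)(\mathbb A_f)$. By strong approximation [18, Theorem 7.12], $\mathrm{Spin}(T)(\mathbb Q)$ is dense in this group. ∎

## 3. Syzygy automorphisms

Let $\mathrm{Aut}_s(X)$ be the group of symplectic automorphisms, which has finite index in $\mathrm{Aut}(X)$. By the Torelli theorem, $\sigma\mapsto\sigma_*$ identifies it with the stabilizer of the nef cone in $\widetilde{\mathrm O}(S_X,\mathcal P_X)$; see [7, Chapter 15]. Hence we have a surjective homomorphism
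$$\pi\colon\widetilde{\mathrm O}(S_X,\mathcal P_X)\to\mathrm{Aut}_s(X)$$
with kernel $W(S_X)$.

If $(h,h')$ is admissible, then $h^{-1}(\pm h')$ is elementary. So $s_hs_{h'}$ lies in the source of $\pi$, and by definition $\sigma(h,h')=\pi(s_hs_{h'})$.

### 3.1. Picard number two

Let $(h,h')$ be an admissible pair on a K3 surface $Y$ with $S_Y=\Pi$. We write $h'=\varepsilon h+rw$ with $\varepsilon=\pm1$ and $w\in\Pi$.

The lattice $\Pi$ has no $(-2)$-vectors and no non-zero isotropic vectors. By [20], the classes $h$ and $h'$ are therefore ample and base-point free, and they are very ample if $r\ge2$.

If $r=1$, the covering involutions of the two double planes act as $-s_h$ and $-s_{h'}$. Their product is $\sigma(h,h')$.

Suppose that $r\ge2$, and let $H$ be the line bundle of class $h$. For $x\in Y$, we define a vector bundle $M_{h,x}$ by
$$0\to M_{h,x}\to H^0(H\otimes I_x)\otimes\mathcal O_Y\to H\otimes I_x\to0. \tag{3.1}$$
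Its Mukai vector is $v:=(r,-h,1)$, which is isotropic. For $y\in Y$, we put
$$E_y:=M_{h',y}\otimes\mathcal O(w)\ \text{ if }\varepsilon=1,\qquad E_y:=M_{h',y}^\vee\otimes\mathcal O(-w)\ \text{ if }\varepsilon=-1.$$
The bundle $E_y$ has rank $r$, first Chern class $-h$ and an isotropic Mukai vector. So its Mukai vector is also $v$.

**Theorem 3.1.** *For $x,y\in Y$, we have $M_{h,x}\cong E_y$ if and only if $x=\sigma(h,h')(y)$.*

*Proof.* **Stability.** Let $F$ be a sheaf with Mukai vector $v$ that is slope-semistable for some ample class $\omega$. We claim that $F$ is slope-stable for $\omega$.

Otherwise $F$ has a filtration with at least two slope-stable torsion-free factors of the same slope. Their Mukai vectors $v_i=(r_i,c_i,t_i)$ satisfy $v_i^2\ge-2$. The class $\xi_i:=rc_i+r_ih$ is orthogonal to $\omega$, and it is non-zero because $h$ is primitive and $0<r_i<r$. Thus $Q(\xi_i)<0$, and admissibility gives $Q(\xi_i)<-r^2$. We obtain the contradiction
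$$-\sum_i\frac{2}{r_i}\ \le\ \sum_i\frac{v_i^2}{r_i}-\frac{v^2}{r}\ =\ \sum_i\frac{2Q(\xi_i)}{r^2r_i}\ <\ -\sum_i\frac{2}{r_i}.$$

Let $C\in|H|$ be a smooth curve not passing through $x$. Then $H^0(H\otimes I_x)\cong H^0(K_C)$, so $M_{h,x}|_C$ is the kernel of $H^0(K_C)\otimes\mathcal O_C\to K_C$. This kernel is semistable by Paranjape and Ramanan [17]. Hence $M_{h,x}$ is slope-semistable for $h$, and by the claim it is slope-stable.

A sheaf that is slope-stable for one polarization but not for another is strictly slope-semistable for an intermediate one [8, Lemma 4.C.5]. So $M_{h,x}$ is slope-stable for every polarization. The same holds for $M_{h',y}$, and hence for $E_y$.

**The moduli space.** The moduli space $\mathcal M$ of $h$-stable sheaves with Mukai vector $v$ is a smooth surface. By Mukai, it is connected as soon as it has a compact component ([14], [8, Theorem 6.1.8]).

From (3.1) and $H^1(H\otimes I_x)=0$, we get $\mathrm{Hom}(M_{h,x},\mathcal O_Y)=H^0(H\otimes I_x)^\vee$. So $H\otimes I_x$ is the cokernel of the canonical map
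$$M_{h,x}\to\mathrm{Hom}(M_{h,x},\mathcal O_Y)^\vee\otimes\mathcal O_Y,$$
and the bundle determines $x$. Thus $x\mapsto M_{h,x}$ and $y\mapsto E_y$ are injective morphisms $Y\to\mathcal M$, and therefore isomorphisms. We obtain $\sigma\in\mathrm{Aut}(Y)$ with $M_{h,\sigma(y)}\cong E_y$.

**The action on cohomology.** Let $q,p\colon Y\times Y\to Y$ be the projections to the parameter space and to the surface. For a bundle $\mathcal F$ of rank $r$ on $Y\times Y$, we define an endomorphism of $H^2(Y,\mathbb Q)$ by
$$\kappa_{\mathcal F}(c):=p_*\Bigl(\bigl(\mathrm{ch}_2(\mathcal F)-\tfrac1{2r}c_1(\mathcal F)^2\bigr)\cdot q^*c\Bigr).$$
It does not change when $\mathcal F$ is dualized or tensored with a line bundle.

Let $\mathcal K$ be the kernel of $H^0(H)\otimes\mathcal O_Y\to H$, and let $\Delta$ be the diagonal. The family $\mathcal F_h$ of the bundles $M_{h,x}$ is the kernel of the surjection $q^*\mathcal K\to p^*H\otimes I_\Delta$. Hence $c_1(\mathcal F_h)=-q^*h-p^*h$, and $\mathrm{ch}_2(\mathcal F_h)$ has the same $(2,2)$ Künneth component as $[\Delta]$. It follows that
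$$\kappa_{\mathcal F_h}(c)=c-\langle c,h\rangle h/r=s_h(c).$$

Likewise, the family of the $E_y$ has $\kappa=s_{h'}$. This family differs from $(\sigma\times1)^*\mathcal F_h$ by a line bundle, so $s_{h'}=s_h\sigma_*$. Therefore $\sigma_*=s_hs_{h'}$ on $H^2(Y,\mathbb Q)$, and $\sigma=\sigma(h,h')$. ∎

### 3.2. Specialization

**Proposition 3.2.** *Let $(h,h')$ be an admissible pair on $X$. There are a smooth family $\mathcal X\to\mathbb D$ of K3 surfaces over a disc, with central fiber $X$, and a bimeromorphic automorphism $\Phi$ of $\mathcal X$ over $\mathbb D$, with the following properties.*

1. *A very general fiber has Néron–Severi lattice $\Pi$, and $\Phi$ restricts on it to the automorphism described in Section 3.1.*
2. *The restriction of $\Phi$ to $X$ is $\sigma(h,h')$.*

*Proof.* In the locus of the Kuranishi space where $\Pi$ stays algebraic, we choose a disc through the origin and a very general point. Then $\Pi$ is exactly the lattice of classes that are algebraic on all fibers. In particular, no $(-2)$-class is algebraic on all fibers.

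Hence the elementary modification of Burns and Rapoport along any smooth rational curve $C\subset X$ exists ([2, §7], [19]). It is an isomorphism outside $C$ and yields a smooth family with the same central fiber. It changes the identification $H^2(\mathcal X_t,\mathbb Z)\cong H^2(X,\mathbb Z)$ by $s_{[C]}$.

Put $\phi:=s_hs_{h'}$, and write $\sigma(h,h')_*=\psi\phi$ with $\psi\in W(S_X)$. A sequence of elementary modifications gives $\mathcal X\dashrightarrow\mathcal X'$ changing the identification by $\psi$. The isometry $\phi$ fixes the periods of $\mathcal X$, since they are orthogonal to $\Pi$. So $\sigma(h,h')_*$ carries the period map of $\mathcal X$ to that of $\mathcal X'$.

By the local Torelli theorem, after shrinking $\mathbb D$, the automorphism $\sigma(h,h')$ extends to an isomorphism $\mathcal X\to\mathcal X'$. Let $\Phi$ be its composite with $\mathcal X'\dashrightarrow\mathcal X$. Then $\Phi$ satisfies (2). It acts as $\phi$ on the cohomology of the other fibers, which gives (1). ∎

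## 4. Factorization in a hyperbolic lattice

In this section, $L$ is any even lattice of signature $(1,n-1)$ with $n\ge3$.

**Theorem 4.1.** *There is an integer $m\geq 1$ such that every element of $\Gamma(m)$ is a product of at most $n+2$ elementary elements.*

This follows by induction on $n$ from Propositions 4.2 and 4.3. For $n\geq 4$, the number of factors is $(n-4)+2+4$.

### 4.1. Lowering the rank

**Proposition 4.2.** *Suppose that $n\ge4$. Let $a\in L$ be primitive with $Q(a)<0$, and put $L_1:=a^\perp\cap L$. For $m_1\ge1$, put*
$$m:=8m_1\,|Q(a)\det L_1|.$$
*Then every $\gamma\in\Gamma_L(m)$ can be written as $g\gamma_1$ with $\gamma_1\in\Gamma_{L_1}(m_1)$, where $g$ is elementary if $n\ge5$, and a product of two elementary elements if $n=4$.*

*Proof.* We put $b:=a/(2Q(a))$ and $w:=\gamma(b)-b$. Then
$$\langle a,b\rangle=1,\qquad \langle w,b\rangle=-Q(w),\qquad w\in4m_1(\det L_1)L.$$

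**Step 1.** If $n=4$, we spend one elementary factor to make $Q(w)$ positive. Put $y:=s_a(\gamma(b))$. Since $\gamma(a)\equiv a\bmod mL$, we have $\gamma(b)\ne-b$, so $y\ne b$.

For $c\in\Gamma(m|Q(a)|)a$, the element $g_0:=c^{-1}a$ is elementary and lies in $\Gamma(m)$ by (2.3). We have
$$Q(g_0\gamma(b)-b)=2Q(b)-\langle y,b\rangle+\frac{\langle -y,c\rangle\langle b,c\rangle}{|Q(a)|}.$$
By Lemma 2.2, with (2) applied to $-y$ and $b$, this is positive for a suitable $c$. We replace $\gamma$ by $g_0\gamma$.

It now suffices, for all $n\geq 4$, to find an elementary $g\in\Gamma(m_1)$ with $g(b)=b+w$.

**Step 2.** Suppose that $Q(w)=0$. Then $\langle w,a\rangle=0$, and $g:=1+wa\in\Gamma(m_1)$ is elementary by (2.2). By (2.1), we have $g(b)=b+w(1+aw)=b+w$.

**Step 3.** Suppose that $Q(w)\ne0$. We look for a vector $u$ with
$$u\in L_1\otimes\mathbb Q,\qquad Q(u)=Q(w),\qquad u\in w+Q(w)L. \tag{4.1}$$
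First we solve (4.1) at each prime $p$.

If $p\nmid Q(w)$, then $p$ is odd and $L_1\otimes\mathbb Z_p$ is unimodular of rank at least $3$. It represents the unit $Q(w)$, and any such representation is a solution.

If $p\mid Q(w)$, we put $w_1:=w+Q(w)a$. Then
$$w_1\in L_1\cap2L,\qquad Q(w_1)=Q(w)\bigl(1-Q(a)Q(w)\bigr).$$
Since $8p$ divides $Q(w)$, there is $\mu\in1+\frac12Q(w)\mathbb Z_p$ with $\mu^{-2}=1-Q(a)Q(w)$. The vector $\mu w_1$ is a solution at $p$.

The space $L_1\otimes\mathbb Q$ is indefinite. Either its dimension is at least $4$, or it has signature $(1,2)$ and $Q(w)>0$. By Lemma 2.3, the system (4.1) has a rational solution $u=w+Q(w)e$ with $e\in L$.

The element $g:=w^{-1}u=1+we$ is elementary and lies in $\Gamma(m_1)$. Since $\langle u,b\rangle=0$, we have $g(b)=s_ws_u(b)=s_w(b)=b+w$. ∎

### 4.2. Rank three

We use the following classical theorem of Weber and Meyer, which is Dirichlet's theorem for narrow ray classes of a real quadratic field.

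*Let $Q_0$ be a primitive, indefinite, anisotropic integral quadratic form on $\mathbb Z^2$. Let $N\geq1$, let $a_0\in\mathbb Z^2$ have $Q_0(a_0)$ prime to $N$, and let $\varepsilon=\pm1$. Then there are infinitely many primes $q$ such that $\varepsilon q=Q_0(a)$ for some $a\equiv a_0\bmod N$.*

**Proposition 4.3.** *Suppose that $n=3$. Put $d:=\det L>0$ and $m:=8d$. Then every $g\in\Gamma(m)$ is a product of four elementary elements.*

*Proof.* The even Clifford algebra is a quaternion algebra, with trace $\mathrm{tr}\,g=g+g^*$. For $g\in\Gamma(m)$, we have
$$\mathrm{tr}\,g-2=-(g-1)(g^*-1)\in m^2\mathbb Z. \tag{4.2}$$

**Step 1.** Choose $c\in L$ with $Q(c)<0$. The linear form $x\mapsto\mathrm{tr}(gc^{-1}x)$ on $V$ is non-zero at $x=c$, so it is positive on some real isotropic vector. By Lemma 2.2(1) and (2.3), multiplying $g$ by one elementary element of $\Gamma(m)$ makes its trace larger than $2$. So we assume that $t:=\mathrm{tr}\,g>2$, and we show that three factors suffice.

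Every bivector in dimension three is decomposable. Hence $g$ lies in the even Clifford algebra of a primitive sublattice $\Pi\subset L$ of rank $2$. Over $\mathbb Q$, this algebra is the real quadratic field $\mathbb Q(\sqrt{t^2-4})$. Thus $\Pi$ is indefinite and anisotropic.

We write $Q|_\Pi=kQ_0$ with $k>0$ and $Q_0$ primitive. Computing $d$ in a basis that extends a basis of $\Pi$, we see that $k\mid d$.

**Step 2.** Let $a\in\Pi$ satisfy $Q_0(a)=\pm q$, where $q$ is a prime not dividing $2d(t+2)$. We claim that $t+2$ is a square modulo $q$. By the product formula, it is enough to show that the Hilbert symbol
$$(t+2,\,-2dQ(a))_p$$
is trivial at all places $p\ne q$.

At infinity and at the primes dividing $2d$, the number $t+2$ is a square, by $t>2$ and (4.2). At the other primes $p\ne q$, the second entry is a unit. So we may assume that $\mathrm{ord}_p(t+2)$ is odd, and then $\mathrm{ord}_p(t^2-4)$ is odd.

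We have orthogonal splittings
$$L_p=\mathbb Z_pa\oplus M,\qquad \Pi_p=\mathbb Z_pa\oplus\mathbb Z_pz,$$
where $M$ is unimodular and $z\in M$ is primitive. Since $-Q(a)Q(z)$ equals $t^2-4$ up to squares, $p$ divides $Q(z)$. Hence $M$ is a hyperbolic plane, and $-2dQ(a)$ is a square in $\mathbb Q_p$. This proves the claim.

**Step 3.** For $a$ and $q$ as in Step 2, we claim that $g^j$ is elementary whenever $(q-1)/2$ divides $j$. We may assume that $j\ge0$.

Extend $a$ to a basis $a,y$ of $\Pi$, and write $g=\alpha+\beta ay$ with $\alpha,\beta\in\mathbb Z$. Then $\alpha\equiv1\bmod m$. Right multiplication by $g$ preserves $\Pi$ and $Q$, and we have $ag=\alpha a+\beta Q(a)y$. Therefore
$$ag^j\equiv\alpha^ja\bmod Q(a)\Pi.$$

From $g^2-tg+1=0$, we get $\alpha^2-t\alpha+1\equiv0\bmod q$, that is, $(\alpha+1)^2\equiv(t+2)\alpha$. By Step 2, $\alpha$ is a non-zero square modulo $q$, so $\alpha^j\equiv1\bmod q$. Since also $\alpha\equiv1\bmod k$, we obtain $ag^j\equiv a\bmod Q(a)\Pi$. Hence $g^j=a^{-1}(ag^j)$ is elementary.

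**Step 4.** We choose three primes as in Step 2 by the theorem of Weber and Meyer. Since the sign $\varepsilon$ is free, we can take $q_1\equiv3\bmod4$ and $q_2\equiv2\bmod3$.

Modulo a prime $\ell\ge5$, the form $Q_0$ takes at least two non-zero values. So we can take $q_3$ with $q_3\not\equiv1\bmod\ell$ for all primes $\ell\ge5$ dividing $q_1-1$.

The three integers $(q_i-1)/2$ then have no common divisor. Thus $1=j_1+j_2+j_3$, where $(q_i-1)/2$ divides $j_i$. By Step 3, $g=g^{j_1}g^{j_2}g^{j_3}$ is a product of three elementary elements. ∎

### 4.3. From elementary elements to admissible pairs

Definition 1.1 makes sense for $(L,\mathcal P)$.

**Lemma 4.4.** *Let $\tau\ge3$ be an integer. On non-zero integer vectors, the form $x^2+\tau xy+y^2$ takes no value in the interval $(2-\tau,0]$.*

*Proof.* The form does not represent $0$, since $\tau^2-4$ is not a square. Suppose that it represents $-k<0$. Among the solutions of $x^2-\tau xy+y^2+k=0$ with $x\ge y>0$, take one with $x+y$ minimal.

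The second root of $F(T):=T^2-\tau yT+y^2+k$ is a positive integer, and by minimality it is at least $x$. Hence $F(y)\ge0$, which gives $k\ge(\tau-2)y^2\geq\tau-2$. ∎

**Proposition 4.5.** *The action of an elementary element is a product of at most four isometries $s_hs_{h'}$ with $(h,h')$ admissible. If the element is positive, two suffice.*

*Proof.* Let the element be $a^{-1}a'$, with $a$ and $a'$ primitive.

**The case $r:=Q(a)>0$.** We may assume that $a\in\mathcal P$. Let $h'$ be the one of $\pm a'$ that lies in $\mathcal P$.

Choose $a_0\in\Gamma(r^2)a$ with $a_0\ne a$. Then $\delta:=a^{-1}a_0$ lies in $\Gamma(r)$, and it acts on hyperbolic space as a non-trivial translation along a geodesic. Let $z\in L$ be a non-zero vector orthogonal to $a$ and $a_0$. Then $\delta(z)=z$ and $Q(z)<0$.

By Lemma 2.2(1) applied to $z$, there is $a_1\in\Gamma(r)a$ such that $\langle a_1,z\rangle^2$ differs from $\langle a,z\rangle^2$ and from $\langle h',z\rangle^2$. We put $h_j:=\delta^j(a_1)$. This is a primitive vector of $\mathcal P$ with $Q(h_j)=r$ and $h_j\equiv a\equiv\pm h'\bmod rL$.

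Let $u\in\{a,h'\}$. The number $\tau_j:=\langle u,h_j\rangle/r$ is an integer, and it tends to infinity with $j$. For large $j$, let $\Pi_j$ be the primitive closure of $\mathbb Zu+\mathbb Zh_j$, and let $i_j$ be the index of this sublattice in $\Pi_j$.

Since $u$ is primitive, we have $h_j\equiv\lambda u\bmod i_jL$ for some integer $\lambda$. Then $r\equiv\lambda^2r$ and $\langle a_1,z\rangle=\langle h_j,z\rangle\equiv\lambda\langle u,z\rangle$ modulo $i_j$. Hence $i_j$ divides the fixed non-zero integer
$$r\bigl(\langle a_1,z\rangle^2-\langle u,z\rangle^2\bigr).$$

We have $Q(xu+yh_j)=r(x^2+\tau_jxy+y^2)$. By Lemma 4.4, a non-zero vector of $\Pi_j$ with $Q\le0$ has $Q\le-r(\tau_j-2)/i_j^2$, and this bound tends to $-\infty$. So $(a,h_j)$ and $(h_j,h')$ are admissible for large $j$, and
$$s_as_{a'}=(s_as_{h_j})(s_{h_j}s_{h'}).$$

**The case $Q(a)<0$.** If $a'=-a$, the action is trivial. Otherwise Lemma 2.2 gives $c\in\Gamma(|Q(a)|)a$ with $\langle c,a\rangle<2Q(a)$ and $\langle c,a'\rangle<2Q(a)$. This means that $Q(c-a)>0$ and $Q(a'-c)>0$. By the second formula in (2.2), the elementary elements $a^{-1}c$ and $c^{-1}a'$ are positive, and the first case applies to each. ∎

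## 5. Generation of $\mathrm{Aut}(X)$

We put $L:=S_X$, and write $\pi$ also for the composite $\mathrm{Spin}(L)\to\mathrm{Aut}_s(X)$.

### 5.1. Proof of Theorem 1.2

Let $m$ be as in Theorem 4.1. The group $\pi(\Gamma(m))$ has finite index in $\mathrm{Aut}_s(X)$, and hence in $\mathrm{Aut}(X)$. By Theorem 4.1 and Proposition 4.5, each of its elements is a product of at most $4(\rho+2)$ syzygy automorphisms. ∎

### 5.2. Proof of Theorem 1.3

The Jacobian fibration gives a splitting $L=U\oplus L_0$, where $U$ has a basis of isotropic vectors $f,f'$ with $\langle f,f'\rangle=1$. If $\rho=2$, then $\mathrm{Aut}_s(X)$ is trivial. So we assume that $\rho\geq3$.

For $v\in L_0$, we consider the Eichler transvections $t_v:=1+fv$ and $t'_v:=1+f'v$. They are additive in $v$, and they are elementary by (2.2). We have
$$t_v(x)=x+\langle v,x\rangle f-\langle f,x\rangle v-Q(v)\langle f,x\rangle f,$$
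and similarly for $t'_v$. Let $E$ be the group they generate, and let $E_p$ be the corresponding group for $v\in L_0\otimes\mathbb Z_p$. The next lemma is a variant of a classical argument of Eichler.

**Lemma 5.1.** *Every element of $\widetilde{\mathrm O}(L_p)$ is the product of the action of an element of $E_p$ and an element of $\mathrm O(U_p)$.*

*Proof.* We work over $\mathbb Z_p$, allow $L_0$ to be any non-degenerate even lattice, and use induction on its rank. The case $L_0=0$ is clear. Since $\mathrm O(U_p)$ normalizes the action of $E_p$, we may freely multiply the given isometry $\gamma$ on the left by elements of either group.

Write $\gamma(f)=\alpha f+\beta f'+v$. If neither $\alpha$ nor $\beta$ is a unit, then $\langle v,x\rangle=1$ for some $x\in L_0$, and applying $t_x$ makes $\alpha$ a unit. Using $\mathrm O(U_p)$, we may therefore assume that $\alpha=1$. Applying $t'_v$ gives $\gamma(f)=f$. A suitable $t_x$ then gives $\gamma(f')=f'$.

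Now let $b\in L_0^\vee$ be primitive with $Q(b)\ne0$, and put $w:=\gamma(b)-b\in L_0$. Choose $x,x'\in L_0$ with $\langle x,b\rangle=1$ and $\langle x',b+w\rangle=-1$. Since $\langle w,b\rangle=-Q(w)$, we have
$$b\ \xrightarrow{\ t_x\ }\ b+f\ \xrightarrow{\ t'_{-w}\ }\ b+w+f\ \xrightarrow{\ t_{x'}\ }\ b+w.$$
So we may assume that $\gamma$ fixes $b$.

Put $L':=b^\perp\cap L_p$. The projection $L_p^\vee\to L'^\vee$ is surjective, so $\gamma$ restricts to an element of $\widetilde{\mathrm O}(L')$. The induction hypothesis applies. ∎

Let $\sigma=\pi(\gamma)$ be a symplectic automorphism, where $\gamma\in\widetilde{\mathrm O}(L,\mathcal P_X)$. Multiplying $\gamma$ by $s_{f-f'}\in W(L)$ if necessary, we assume that $\det\gamma=1$.

By Lemma 5.1, at each prime $p$, the isometry $\gamma$ is the product of an element of $E_p$ and an isometry $f\mapsto\lambda_pf$, $f'\mapsto\lambda_p^{-1}f'$ with $\lambda_p\in\mathbb Z_p^\times$. Its spinor norm at $p$ is $\lambda_p$. So the spinor norm of $\gamma$ has even valuation everywhere. It is positive because $\gamma$ preserves $\mathcal P_X$, and hence it is trivial.

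Thus $\gamma$ lifts to some $g\in\mathrm{Spin}(V)$, and each $\lambda_p$ is a square. For a suitable square root $\mu_p$ of $\lambda_p$, we have
$$g=e_p\,a^{-1}a_p,\qquad e_p\in E_p,\quad a:=f+f',\quad a_p:=\mu_p^{-1}f+\mu_pf'.$$
In particular, $g\in\mathrm{Spin}(L)$.

Let $m$ be as in Theorem 4.1. By the Chinese remainder theorem, there is $e\in E$ with $e\equiv e_p\bmod mC(L_p)$ for all $p\mid m$. By Lemma 2.3 with $T=V$ and $c=1$, there is $a'\in L$ with $Q(a')=1$ and $a'\equiv a_p\bmod mL_p$ for all $p\mid m$. Therefore
$$g=e\cdot(a^{-1}a')\cdot g_1\qquad\text{with }g_1\in\Gamma(m).$$

The reflection $s_{f-f'}$ conjugates the action of $t_v$ to that of $t'_v$, so $\pi(t'_v)=\pi(t_v)$. Hence $\pi(e)=\pi(t_v)$ for a single $v\in L_0$. The element $a^{-1}a'$ is elementary and positive.

By Proposition 4.5 and Theorem 4.1, the three factors of $g$ contribute at most $4$, $2$ and $4\rho+8$ syzygy automorphisms, respectively. ∎

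### 5.3. Remarks

**Remark 5.2.** The surface $X_{f,g}$ of [21] has $\rho=13$ and a Jacobian fibration, and its automorphisms act on the two-form by $\pm1$. Hence each of its automorphisms is a product of at most $66$ syzygy automorphisms and possibly the covering involution.

**Remark 5.3.** Theorem 1.3 does not hold for all K3 surfaces. Suppose that $\rho\ge3$ and that $15$ divides $Q$ on $L$. Then $W(L)$ is trivial, and there is a ring homomorphism $\chi\colon C(L)\to\mathbb Z/15\mathbb Z$ vanishing on $L$. It takes the value $1$ on all elementary elements.

By strong approximation, there is $g\in\mathrm{Spin}(L)$ with $g\equiv1\bmod3$ and $g\equiv-1\bmod5$. Since $\chi(\pm g)\ne1$, the symplectic automorphism $\pi(g)$ is not a product of syzygy automorphisms.

**Remark 5.4.** Suppose that $\rho\ge3$ and that $X$ contains no smooth rational curve. Then $\sigma_*-1$ has rank $2$ for every syzygy automorphism $\sigma$. By the Borel density theorem, every subgroup of finite index in $\mathrm{Aut}(X)$ contains an element for which this rank is $2\lfloor\rho/2\rfloor$. So the bound in Theorem 1.2 cannot be lowered below $\lfloor\rho/2\rfloor$ for such surfaces.
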